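\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\title{Quantum isomorphism and quasi-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-isometry class of a finitely generated group is shown not to be determined by the quantum isomorphism class of its Cayley graph. Continuum many groups are constructed whose Cayley graphs are pairwise quantum isomorphic in the sense of Rollier and Vaes, and none of which embeds quasi-isometrically into another. A pair of finitely presented examples is also given, as is a quantum vertex-transitive graph that is not quasi-isometric to any vertex-transitive graph. In contrast, hyperbolicity and all $\ell^2$-Betti numbers are shown to be preserved by quantum isomorphisms of Cayley graphs.
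\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantum isomorphism}

This paper compares two equivalence relations on infinite graphs, one from quantum information and one from geometric group theory. Quantum isomorphism of finite graphs was introduced by Atserias, Man\v{c}inska, Roberson, \v{S}\'amal, Severini and Varvitsiotis \cite{AMRSSV}. Man\v{c}inska and Roberson characterized its commuting-operator form by homomorphism counts from planar graphs \cite{MR}. Infinite graphs were then treated by Voigt \cite{Voigt} and by Rollier and Vaes \cite{RV}. Rollier and Vaes showed that each connected locally finite graph has a locally compact quantum automorphism group and that quantum isomorphic graphs have monoidally equivalent quantum automorphism groups. They also extended the planar characterization. Cayley graphs have since been carried over to discrete quantum groups \cite{Wasilewski,Rollier}.

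Geometric group theory regards a Cayley graph only up to quasi-isometry, so a basic question about this theory is whether quantum isomorphic Cayley graphs are quasi-isometric. Finite examples say nothing here, because all finite connected graphs are quasi-isometric. We know of no printed statement of the question and of no previous answer. The answer is negative.

\begin{theorem}[also \ref{continuum}]
There are $2^{\aleph_0}$ finitely generated groups with pairwise quantum isomorphic Cayley graphs such that none of them embeds quasi-isometrically into another.
\end{theorem}

These groups are infinitely presented, but the phenomenon already occurs among right-angled Artin groups.

\begin{theorem}[also \ref{artin}]
There are two right-angled Artin groups on $42$ generators that are not quasi-isometric and whose standard Cayley graphs are quantum isomorphic.
\end{theorem}

\subsection{Transitivity}

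Woess asked whether every connected locally finite vertex-transitive graph is quasi-isometric to a Cayley graph, and Eskin, Fisher and Whyte showed that this is not so \cite{EFW}. Thus, locally compact groups give rise to more large-scale geometries than discrete groups do. Locally compact quantum groups give rise to more still.

\begin{theorem}[also \ref{woess}]
There is a connected locally finite quantum vertex-transitive graph that is not quasi-isometric to any vertex-transitive graph.
\end{theorem}

\subsection{Invariants}

The difficulty in these constructions is that quantum isomorphism preserves every planar pattern of distances. Growth, spectral measure and amenability are therefore of no use in telling two quantum isomorphic Cayley graphs apart. The same is true of some less obviously planar invariants.

\begin{theorem}[also \ref{invariants}]
Two groups with quantum isomorphic Cayley graphs have the same $\ell^2$-Betti numbers in all degrees, and one is hyperbolic if and only if the other is.
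\end{theorem}

We instead place one of two nonplanar graphs in the group at each of infinitely many scales. The two graphs come from the construction of Cai, F\"urer and Immerman \cite{CFI}, and they are related by the magic square of Mermin and Peres \cite{Mermin,Peres}, as in \cite{AMRSSV}. The relevant operators commute along edges, a condition due to Bichon \cite{Bichon} that was recently studied for isomorphisms in \cite{KKSZ}. Separating groups by small cancellation relators at sparse scales goes back to Bowditch \cite{Bowditch}. A device of Galvin \cite{Galvin} lets us make independent choices at all scales with finitely many generators. Our criterion for quantum isomorphism, Proposition \ref{criterion}, is close in spirit to \cite[Thm.~C]{RV}, and its proof builds a coupling of the kind studied by Ishan, Peterson and Ruth \cite{IPR}.

\subsection{Conventions}

Graphs are simple, connected and locally finite unless otherwise stated, and they carry the path metric. Generating sets are finite and symmetric, and they omit the identity $1$. In a Cayley graph, $g$ is adjacent to $gs$ for each generator $s$. For $\lambda\geq 1$, a \emph{$\lambda$-embedding} is a map $\phi$ such that
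$$\lambda^{-1}d(x,x')-\lambda\leq d(\phi(x),\phi(x'))\leq \lambda d(x,x')+\lambda$$
for all $x$ and $x'$. We write $B(K)$ for the algebra of bounded operators on a Hilbert space $K$.

\section{definition}

We recall quantum isomorphisms in subsection \ref{sub.qi}, and we define two finite graphs in subsection \ref{sub.graphs}. We then recall graphical presentations in subsection \ref{sub.sc}, and we define our groups in subsection \ref{sub.groups}.

\subsection{Quantum isomorphisms}\label{sub.qi}

\begin{definition}
A \emph{quantum isomorphism} from a graph $\Pi$ to a graph $\Pi'$ is a family of projections $p_{xy}$, for $x\in\Pi$ and $y\in\Pi'$, on a nonzero Hilbert space such that
\begin{enumerate}
\item $\sum_y p_{xy}=1$ for all $x$ and $\sum_x p_{xy}=1$ for all $y$, in the strong topology;
\item $p_{xy}p_{x'y'}=0$ whenever exactly one of $xx'$ and $yy'$ is an edge.
\end{enumerate}
A graph is \emph{quantum vertex-transitive} if for all vertices $x$ and $x'$, it has a quantum isomorphism to itself with $p_{xx'}\neq 0$.
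\end{definition}

Given (1), condition (2) says that $(p_{xy})$ intertwines the adjacency matrices, so this is the notion of \cite{RV}. The transpose of a quantum isomorphism is a quantum isomorphism, and quantum isomorphisms compose by the formula $\sum_y p_{xy}\otimes p'_{yz}$.

\subsection{Two finite graphs}\label{sub.graphs}

Number the \emph{cells} of a $3\times 3$ array from $1$ to $9$, with $9$ in the last row and column. A \emph{line} is a row or a column. For each line $l$, let $A_l$ be the group of the four functions $\alpha\colon l\to\FF_2$ with sum zero.

The \emph{gadget} of $l$ has vertices $(l,\alpha)$ and $(l,v,i)$, for $\alpha\in A_l$, $v\in l$ and $i\in\FF_2$. It has an edge from $(l,\alpha)$ to $(l,v,\alpha(v))$ for all $\alpha$ and $v$. Thus, it is $K_4$ with each edge subdivided once. The group $A_l$ acts on it by
$$(l,\alpha)+\beta=(l,\alpha+\beta),\qquad (l,v,i)+\beta=(l,v,i+\beta(v)),$$
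and this action is free on edges. For $\epsilon\in\FF_2$, we write $\epsilon[9]=\epsilon$ and $\epsilon[v]=0$ for $v\neq 9$.

\begin{definition}
The graph $\hat X^\epsilon$ consists of the six gadgets and eighteen further edges, called \emph{links}. For each cell $v$, in row $r$ and column $c$, and each $i\in\FF_2$, there is a link from $(r,v,i)$ to $(c,v,i+\epsilon[v])$. The graph $X^\epsilon$ is obtained by contracting the links.
\end{definition}

The graph $X^\epsilon$ is bipartite, with $24$ vertices of degree three, $18$ vertices of degree four and $72$ edges.

\begin{lemma}\label{finite}
Each graph $X^\epsilon$ is $2$-connected, has girth six and remains connected when a vertex and all of its neighbors are deleted. Neither of $X^0$ and $X^1$ embeds topologically into the other.
\end{lemma}

\begin{proof}
Each gadget is $2$-connected, and the gadgets of crossing lines share two vertices, so $X^\epsilon$ is $2$-connected. Two vertices of degree three have at most one common neighbor, so the girth is six.

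Deleting $(l,\alpha)$ and its neighbors leaves a hexagon in the gadget of $l$ and removes at most one vertex from each other gadget. Deleting a vertex of degree four and its neighbors leaves a tree in each of two gadgets and does not affect the others. In both cases, the gadgets remain connected, and the gadgets of crossing lines still meet.

Both graphs have $42$ vertices, all of degree at least three. Hence, a topological embedding is bijective on vertices and takes edges to edges, so it is an isomorphism. Every hexagon lies in one gadget, because no three lines cross pairwise and a vertex $(l,\alpha)$ has at most one neighbor in any other gadget. Any two vertices $(l,\alpha)$ and $(l,\alpha')$ lie on a hexagon. Thus, an isomorphism permutes the six sets $\{l\}\times A_l$.

In $X^0$, we can choose one vertex from each of these sets so that nine pairs have a common neighbor, namely the vertices $(l,0)$. Such a choice $(l,\alpha_l)$ in $X^1$ would satisfy $\alpha_r(v)+\alpha_c(v)=1[v]$ for each cell $v$. Summing over $v$ gives $0=1$.
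\end{proof}

\subsection{Graphical presentations}\label{sub.sc}

Let $\Theta$ be a disjoint union of finite graphs whose edges are oriented and labeled by a finite alphabet. Assume that the label of each nonbacktracking path is a reduced word. The group $\Gamma(\Theta)$ is generated by the alphabet, with the labels of closed paths as relators. A \emph{piece} is a nontrivial nonbacktracking path whose label is also the label of a different path in $\Theta$. We use the following standard facts \cite{Ollivier,Gruber,GS}, the first of which is Greendlinger's lemma.

\begin{proposition}\label{sc}
Assume that each piece that is contained in a simple cycle of $\Theta$ is shorter than one sixth of that cycle. Then,
\begin{enumerate}
\item each nonempty reduced word that is trivial in $\Gamma(\Theta)$ has a subword that labels an arc of a simple cycle whose complementary arc consists of at most three pieces;
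\item each label-preserving map from a component of $\Theta$ to the Cayley graph of $\Gamma(\Theta)$ is an isometric embedding;
\item if $\Theta$ is finite, then $\Gamma(\Theta)$ is hyperbolic.
\end{enumerate}
\end{proposition}

We call the image of a map as in (2) a \emph{copy} of that component.

\subsection{The groups}\label{sub.groups}

Our alphabet consists of letters $a_e$ and $b_e$ for each of the $72$ gadget edges $e$ and four further letters $\mathtt f$, $\mathtt r$, $\mathtt s$ and $\mathtt t$. For $j\geq 1$, let
$$\mathtt f_j=\mathtt t^{-j}\mathtt f\mathtt t^{j},\qquad \mathtt c_j=\mathtt f_j\mathtt s\mathtt f_j^{-1}\mathtt s^{-1},\qquad \omega_j=\mathtt c_j\mathtt r\mathtt c_j\mathtt r^{-1}.$$
These words are reduced. Given positive integers $N_1,N_2,\ldots$, let
$$w_k(a,b)=ab^{N_k}\,ab^{N_k+1}\cdots ab^{2N_k-1},$$
and let $R_k\geq N_k^2$ be the length of this word.

\begin{definition}
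The labeled graph $\Theta_k^\epsilon$ is obtained by subdividing $\hat X^\epsilon$ so that each gadget edge $e$ reads $w_k(a_e,b_e)$ and both links of each cell $v$ read $\omega_{9k+v}$. For each sequence $\sigma=(\sigma_1,\sigma_2,\ldots)$ in $\FF_2$, let
$$\Gamma_\sigma=\Gamma\Big(\bigsqcup_{k\geq 1}\Theta_k^{\sigma_k}\Big),\qquad \Gamma_{\sigma,k}=\Gamma\Big(\bigsqcup_{j<k}\Theta_j^{\sigma_j}\Big).$$
The groups $\Gamma_\sigma*\ZZ$ and $\Gamma_{\sigma,k}*\ZZ$ are given by the same graphs with one unused letter added to the alphabet.
\end{definition}

We require that $N_k\geq 1000$, that $N_k\geq R_{k-1}$ for $k>1$, and that $N_k$ is at least the length of each word $\omega_{9k+v}$. Then, each simple cycle in $\Theta_k^\epsilon$ has length between $R_k$ and $73R_k$.

\begin{lemma}\label{pieces}
In each of these presentations, a piece in the $k$th component has length at most $9N_k$. Hence, Proposition \ref{sc} applies.
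\end{lemma}

\begin{proof}
Edges of $\hat X^\epsilon$ that meet are labeled by disjoint sets of letters, so nonbacktracking paths have reduced labels. Each word $a_eb_e^ja_e$ labels at most one path, because the intervals $[N_k,2N_k)$ are disjoint. Thus, a piece contains at most one letter $a_e^{\pm1}$ in any passage along a gadget edge $e$. It therefore consists of at most two such passages, each shorter than $4N_k$, and at most one link. Finally, $9N_k<R_k/6$.
\end{proof}

By Proposition \ref{sc}(1), the letters and their inverses are distinct nontrivial elements of each group, and they form our generating set.

For each $k$, there are finitely many groups $\Gamma_{\sigma,k}$ and $\Gamma_{\sigma,k}*\ZZ$. They are hyperbolic, and they depend only on $N_1,\ldots,N_{k-1}$. We choose $N_k$ recursively so that, in addition, geodesic triangles in all of their Cayley graphs are $N_k$-thin.

\section{computation}

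\subsection{A criterion}

A homomorphism of a special form in each direction is enough to make two Cayley graphs quantum isomorphic. No normal form for the groups is needed.

\begin{proposition}\label{criterion}
Let $\Gamma$ and $\Lambda$ be groups with generating sets $S$ and $T$. Let $K$ be a nonzero Hilbert space, and let $u_{st}\in B(K)$ for $s\in S$ and $t\in T$. Assume that the formulas
$$\Phi(s)=\sum_{t\in T}t\otimes u_{st},\qquad \Psi(t)=\sum_{s\in S}s\otimes u_{st}$$
define homomorphisms from $\Gamma$ to the unitary group of $\CC\Lambda\otimes B(K)$ and from $\Lambda$ to the unitary group of $\CC\Gamma\otimes B(K)$. Then, $\Cay(\Gamma,S)$ and $\Cay(\Lambda,T)$ are quantum isomorphic.
\end{proposition}

\begin{proof}
Write $\Phi(g)=\sum_h h\otimes\Phi_h(g)$ and $\Psi(h)=\sum_g g\otimes\Psi_g(h)$. Let $W_n(g)$ be the number of words of length $n$ that represent $g$, and likewise for $h$. Summing in the two possible orders, we find that
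$$W_n(g)\,\Phi_h(g)=\sum_{\substack{s_1\cdots s_n=g\\ t_1\cdots t_n=h}}u_{s_1t_1}\cdots u_{s_nt_n}=W_n(h)\,\Psi_g(h).$$
If $g\neq 1$, then $\Psi_g(1)=0$, and $W_n(g)>0$ for some $n$. Therefore, $\Phi_1(g)=0$ for all $g\neq 1$. Similarly, $\Psi_1(h)=0$ for all $h\neq 1$. Unitarity gives $u_{s^{-1}t^{-1}}=u_{st}^*$, and thus,
$$\sum_s u_{st'}u_{st}^*=\Psi_1(t't^{-1})=\delta_{tt'}.$$

Let $H=\ell^2(\Lambda)\otimes K$, and let $K_0=\delta_1\otimes K$. The group $\Gamma$ acts on $H$ via $\Phi$ and the left regular representation. This action commutes with the right regular representation $\rho$ of $\Lambda$. The subspaces $\rho(h)K_0$ form an orthogonal decomposition of $H$, and the subspaces $\Phi(g)K_0$ are pairwise orthogonal by the first paragraph. Furthermore,
\begin{equation}\label{neighbors}\tag{$*$}
\bigoplus_{s\in S}\Phi(s)K_0=\bigoplus_{t\in T}\rho(t)K_0.
\end{equation}
Indeed, the left side is contained in the right side by the form of $\Phi(s)$, and the converse holds because $\sum_s\Phi(s)(\delta_1\otimes u_{st}^*\xi)=\delta_t\otimes\xi$ for all $\xi\in K$. By (\ref{neighbors}), the subspace $\bigoplus_g\Phi(g)K_0$ is invariant under $\rho$, so it is all of $H$.

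Let $p_{gh}$ be the projection onto $\Phi(g)\rho(h)K_0$. We have shown that the rows and columns of this family sum to $1$. The product $p_{gh}p_{g'h'}$ vanishes if $\Phi(g'^{-1}g)K_0$ is orthogonal to $\rho(h^{-1}h')K_0$. By (\ref{neighbors}), this is so whenever exactly one of the conditions $g'^{-1}g\in S$ and $h^{-1}h'\in T$ holds.
\end{proof}

\subsection{Operators}

We next apply the criterion to the groups $\Gamma_\sigma$.

\begin{lemma}\label{square}
For each $\epsilon\in\FF_2$, there are projections $m^\epsilon_{l,\beta}$ of rank four on $\CC^{16}$, for lines $l$ and $\beta\in A_l$, such that
\begin{enumerate}
\item $\sum_\beta m^\epsilon_{l,\beta}=1$ for each line $l$;
\item $m^\epsilon_{r,\beta}m^\epsilon_{c,\beta'}=0$ unless $\beta'(v)=\beta(v)+\epsilon[v]$, where $v$ is the cell in row $r$ and column $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\epsilon=0$, index a basis by the sixteen arrays over $\FF_2$ whose lines sum to zero, and let $m^0_{l,\beta}$ select the four arrays that restrict to $\beta$. For $\epsilon=1$, we use the Mermin--Peres square
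$$\begin{matrix}\mathsf x\otimes 1&1\otimes\mathsf x&\mathsf x\otimes\mathsf x\\ 1\otimes\mathsf z&\mathsf z\otimes1&\mathsf z\otimes\mathsf z\\ \mathsf x\otimes\mathsf z&\mathsf z\otimes\mathsf x&\mathsf y\otimes\mathsf y\end{matrix}$$
of Pauli matrices. The entries of each line commute. Their product is $1$, except in the last column, where it is $-1$. When treating that column, we change the sign of the entry in cell $9$. For each $\beta\in A_l$, the joint eigenspace with eigenvalues $(-1)^{\beta(v)}$ is then one-dimensional, and we tensor its projection with the identity on $\CC^4$.
\end{proof}

The following lemma adapts the method of \cite{Galvin} to unitary operators.

\begin{lemma}\label{words}
Let $(V_j)_{j\in\ZZ}$ be unitaries on $\CC^{16}$. There is a nonzero Hilbert space $L$ and a unitary representation $\pi$ of the free group on $\mathtt f,\mathtt r,\mathtt s,\mathtt t$ on $\CC^{16}\otimes L$ such that $\pi(\omega_j)=V_j\otimes 1$ for all $j\geq 1$.
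\end{lemma}

\begin{proof}
Let $L=\bigoplus_{(i,n)\in\ZZ^2}L_{i,n}$, where each summand is $\ell^2$. Let $\pi(\mathtt t)$ shift $L_{i,n}$ to $L_{i+1,n}$. Let $\pi(\mathtt s)$ shift $L_{0,n}$ to $L_{0,n+1}$ and fix the other summands. Let $\pi(\mathtt r)$ exchange $L_{0,0}$ with its orthogonal complement. These three operators act trivially on $\CC^{16}$. Let $\pi(\mathtt f)$ act on $\CC^{16}\otimes L_{i,n}$ as $V_i\otimes 1$ if $n\geq 0$ and as the identity if $n<0$.

Then, $\pi(\mathtt c_j)$ is $V_j\otimes 1$ on $\CC^{16}\otimes L_{0,0}$, and it is the identity on the orthogonal complement. For $\pi(\mathtt r\mathtt c_j\mathtt r^{-1})$, these two subspaces are exchanged. The product is $V_j\otimes 1$.
\end{proof}

\begin{proposition}\label{isomorphic}
For all $\sigma$ and $\tau$, the Cayley graphs of $\Gamma_\sigma$ and $\Gamma_\tau$ are quantum isomorphic.
\end{proposition}

\begin{proof}
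Write $q_{l,\beta}=m^0_{l,\beta}$. For each $k\geq 1$ and each line $l$, choose a unitary $U_{k,l}$ on $\CC^{16}$ such that
$$U_{k,l}\,q_{l,\beta}\,U_{k,l}^*=m^{\sigma_k+\tau_k}_{l,\beta}\qquad\text{for all }\beta\in A_l.$$
By Lemma \ref{words}, we may choose $\pi$ so that $\pi(\omega_{9k+v})=U_{k,r}^*U_{k,c}$ whenever $v$ is the cell in row $r$ and column $c$. Here and below, we suppress the identity on $L$.

For each edge $e$ in the gadget of $l$ and each $\mathtt x\in\{\mathtt f,\mathtt r,\mathtt s,\mathtt t\}$, define unitaries in $\CC\Gamma_\tau\otimes B(\CC^{16}\otimes L)$ by
$$\Phi(a_e)=\sum_{\beta\in A_l}a_{e+\beta}\otimes q_{l,\beta},\qquad \Phi(b_e)=\sum_{\beta\in A_l}b_{e+\beta}\otimes q_{l,\beta},\qquad\Phi(\mathtt x)=\mathtt x\otimes\pi(\mathtt x).$$
This defines $\Phi$ on the free group over our alphabet. The matrix $(u_{st})$ of its coefficients is symmetric because $\beta=-\beta$, and it depends on $\sigma$ and $\tau$ only through $\sigma+\tau$. By Proposition \ref{criterion} and this symmetry, it is enough to show that $\Phi$ kills the label of each closed path in each graph $\Theta_k^{\sigma_k}$.

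Fix $k$. There are elements $g_x\in\Gamma_\tau$ such that each edge of $\hat X^{\tau_k}$ from $x$ to $x'$ reads a word that represents $g_x^{-1}g_{x'}$. For each vertex $x$ in the gadget of $l$, define the unitary
$$G_x=\sum_{\beta\in A_l}g_{x+\beta}\otimes U_{k,l}\,q_{l,\beta}.$$
If $e$ is a gadget edge from $x$ to $x'$, then
$$G_x^{-1}G_{x'}=\sum_\beta w_k(a_{e+\beta},b_{e+\beta})\otimes q_{l,\beta}=\Phi(w_k(a_e,b_e)).$$
Now consider a link of $\hat X^{\sigma_k}$, from $x=(r,v,i)$ to $x'=(c,v,i+\sigma_k[v])$. We calculate that
$$G_x^{-1}G_{x'}=\sum_{\beta,\beta'}g_{x+\beta}^{-1}g_{x'+\beta'}\otimes U_{k,r}^*\,m^{\sigma_k+\tau_k}_{r,\beta}m^{\sigma_k+\tau_k}_{c,\beta'}\,U_{k,c}.$$
In each nonzero term, $\beta'(v)=\beta(v)+\sigma_k[v]+\tau_k[v]$, so $x+\beta$ and $x'+\beta'$ are joined by a link of $\hat X^{\tau_k}$. Both links of $v$ read the same word, and therefore,
$$G_x^{-1}G_{x'}=\omega_{9k+v}\otimes U_{k,r}^*U_{k,c}=\Phi(\omega_{9k+v}).$$
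Along any closed path in $\hat X^{\sigma_k}$, these expressions telescope to $1$.
\end{proof}

\subsection{Relators at large scale}

We now show that the large-scale geometry of $\Gamma_\tau$ remembers the tail of $\tau$.

\begin{proposition}\label{rigid}
Let $\Gamma$ be $\Gamma_\tau$ or $\Gamma_\tau*\ZZ$, let $\epsilon\in\FF_2$, and let $\lambda\geq 1$. There are only finitely many $k$ such that $\tau_k\neq\epsilon$ and $\Theta_k^\epsilon$ has a $\lambda$-embedding $\phi_k$ into $\Gamma$.
\end{proposition}

\begin{proof}
Suppose otherwise, and fix a nonprincipal ultrafilter on the set of such $k$. All assertions are for almost all $k$. We call a quantity \emph{negligible} if its ratio to $R_k$ tends to zero along the ultrafilter. Thus, $N_k$ and $R_{k-1}$ are negligible, and the graphs $\Theta_k^\epsilon$, rescaled by $1/R_k$, converge to the metric graph $X^\epsilon$.

By Lemma \ref{pieces}, an arc that Proposition \ref{sc}(1) provides in the $j$th component has a complementary arc of length at most $27N_j$, so its own length is at least $R_j/2$.

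\smallskip
\emph{Step 1. Let $Z$ be a simple cycle in $X^\epsilon$, and let $Z_k$ be the corresponding cycle in $\Theta_k^\epsilon$. Then, $\phi_k(Z_k)$ lies within negligible distance of a copy of $\Theta_k^{\tau_k}$.}

Let $y_0,\ldots,y_n=y_0$ be the images of the consecutive vertices of $Z_k$. The cycle $Z$ is bi-Lipschitz embedded in $X^\epsilon$. Hence, there is a constant $\eta>0$ such that, up to a uniformly negligible error,
\begin{equation}\label{circle}\tag{$\dagger$}
d(y_i,y_{i'})\geq\eta\min\{|i-i'|,\,n-|i-i'|\}.
\end{equation}
Let $\tilde\Gamma$ be $\Gamma_{\tau,k}$ or $\Gamma_{\tau,k}*\ZZ$, as appropriate. Join consecutive points $y_i$ by paths of length at most $2\lambda$, and lift the result to a path through points $\tilde y_0,\ldots,\tilde y_n\in\tilde\Gamma$. Let $\gamma$ be a geodesic from $\tilde y_0$ to $\tilde y_n$.

By our choice of $N_k$, the rescaled groups $\tilde\Gamma$, based at $\tilde y_0$, have an $\mathbb R$-tree as their ultralimit. The lifted paths converge to a continuous path, which is locally injective by (\ref{circle}) because the quotient map $\tilde\Gamma\to\Gamma$ does not increase distances. A locally injective path in an $\mathbb R$-tree traverses a segment monotonically. Therefore, $\gamma$ is nontrivial, and its Hausdorff distance to $\{\tilde y_0,\ldots,\tilde y_n\}$ is negligible.

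The label of $\gamma$ is reduced, and it is trivial in $\Gamma$. Proposition \ref{sc}(1) gives a subpath $p$ of $\gamma$ that reads an arc in some component $\Theta_j^{\tau_j}$. We have $j\geq k$ because $\gamma$ is a geodesic in $\tilde\Gamma$. We have $j\leq k$ because $|\gamma|\leq 146\lambda R_k<R_{k+1}/2$. Thus, the endpoints of $p$ are at least $R_k/2$ apart in $\tilde\Gamma$, while their images in $\Gamma$ are at most $27N_k$ apart.

These endpoints are within negligible distance of points $\tilde y_i$ and $\tilde y_{i'}$ with $i<i'$. The difference $i'-i$ is not negligible, so $n-(i'-i)$ is negligible by (\ref{circle}). Hence, $p$ is all but a negligible part of $\gamma$. The image of $p$ in $\Gamma$ lies in a copy of $\Theta_k^{\tau_k}$, as required.

\smallskip
\emph{Step 2. Let $x_1,x_2$ lie in one copy of $\Theta_k^{\tau_k}$, and let $x_1',x_2'$ lie in a second copy. Assume that both distances $d(x_i,x_i')$ are negligible and that $d(x_1,x_2)$ is at most $R_k/10$ but is not negligible. Then, the copies coincide.}

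Form a geodesic quadrilateral $p\,u\,p'\,u'$ with vertices $x_1,x_2,x_2',x_1'$. By Proposition \ref{sc}(2), we may take $p$ and $p'$ to lie in the respective copies. Suppose that they share a subpath longer than $9N_k$. Its label then occurs only once in $\Theta_k^{\tau_k}$, so the two label-preserving embeddings agree at a vertex, and they are equal.

Suppose that they share no such subpath. Cancelling backtracks around $u$ and $u'$ then removes at most $|u|+|u'|+18N_k$ edges from each of $p$ and $p'$. We obtain a nonbacktracking closed path $p_0\,u_0\,p_0'\,u_0'$, made of subpaths of the four sides, in which $|p_0|$ and $|p_0'|$ are not negligible. It is shorter than $R_k/2$. By Proposition \ref{sc}(1), it has a subpath $q$ that reads an arc in $\Theta_j^{\tau_j}$ for some $j<k$.

The length of $q$ is negligible, so $q$ meets at most one of $u_0$ and $u_0'$. Its overlaps with $p_0$ and $p_0'$ read paths in two different components, so they have length at most $9N_j$ each. The remainder of $q$ is a subpath of $u$ or $u'$. It has length at least $R_j-45N_j>45N_j$, and its endpoints are at most $45N_j$ apart. This is impossible because $u$ and $u'$ are geodesics.

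\smallskip
\emph{Step 3.} Fix an edge $e$ of $X^\epsilon$. Since $X^\epsilon$ is $2$-connected, it is the union of the simple cycles through $e$. Choose two vertices of $\Theta_k^\epsilon$ along $e$ at distance $\lfloor R_k/(20\lambda)\rfloor$. Applying Step 2 near their images, we find that Step 1 assigns the same copy to all of these cycles. Hence, $\phi_k(\Theta_k^\epsilon)$ lies within negligible distance of a single isometrically embedded copy of $\Theta_k^{\epsilon+1}$. In the limit, we obtain a bi-Lipschitz embedding of $X^\epsilon$ into $X^{\epsilon+1}$, contradicting Lemma \ref{finite}.
\end{proof}

\section{examples}

\subsection{Continuum many groups}

\begin{theorem}\label{continuum}
The groups $\Gamma_\sigma$ have pairwise quantum isomorphic Cayley graphs. If $\sigma$ and $\tau$ differ in infinitely many places, then $\Gamma_\sigma$ does not embed quasi-isometrically into $\Gamma_\tau$. In particular, there are $2^{\aleph_0}$ of these groups such that none embeds quasi-isometrically into another.
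\end{theorem}

\begin{proof}
The first claim is Proposition \ref{isomorphic}. For the second, choose $\epsilon$ such that $\sigma_k=\epsilon\neq\tau_k$ for infinitely many $k$. By Proposition \ref{sc}(2), a $\lambda$-embedding of $\Gamma_\sigma$ restricts to a $\lambda$-embedding of $\Theta_k^\epsilon$ for each such $k$. This contradicts Proposition \ref{rigid}. Finally, there are $2^{\aleph_0}$ sequences modulo finite changes.
\end{proof}

\subsection{Finitely presented groups}

The right-angled Artin group $A(X)$ of a finite graph $X$ is generated by the vertices of $X$, subject to the relations that adjacent vertices commute. The graph $X$ is \emph{atomic} if it is connected and has no vertex of degree less than two, no cycle of length less than five and no separating closed vertex star. Bestvina, Kleiner and Sageev showed that the groups of two atomic graphs are quasi-isometric only if they are isomorphic \cite{BKS}. In that case, the graphs are isomorphic \cite{Droms}.

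\begin{theorem}\label{artin}
The groups $A(X^0)$ and $A(X^1)$ are not quasi-isometric, and their standard Cayley graphs are quantum isomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{finite}, the graphs are atomic and nonisomorphic, which gives the first claim.

For each vertex $x$ in the gadget of a line $l$, write $x^\epsilon$ for its image in $X^\epsilon$, and define
$$\Phi(x^0)=\sum_{\beta\in A_l}(x+\beta)^1\otimes m^1_{l,\beta},\qquad \Psi(x^1)=\sum_{\beta\in A_l}(x+\beta)^0\otimes m^1_{l,\beta}.$$
A vertex of degree four lies in two gadgets. The two resulting definitions agree because Lemma \ref{square} implies that
$$\sum_{\beta(v)=i}m^1_{r,\beta}=\sum_{\beta'(v)=i+1[v]}m^1_{c,\beta'}$$
for each $i\in\FF_2$ and each cell $v$, in row $r$ and column $c$. The displayed values of $\Phi$ and $\Psi$ are unitary.

Adjacent vertices lie in a common gadget, and translation by $\beta$ preserves adjacency in that gadget. Thus, their images commute, and $\Phi$ and $\Psi$ extend to homomorphisms. Since $\beta=-\beta$, the coefficient of $t$ in $\Phi(s)$ is the coefficient of $s$ in $\Psi(t)$. Proposition \ref{criterion} gives the second claim.
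\end{proof}

\subsection{Quantum vertex-transitive graphs}

Write $\Gamma_0$ and $\Gamma_1$ for the groups $\Gamma_\sigma$ of the two constant sequences. Let $B$ be the subgraph of $\Cay(\Gamma_0*\ZZ)$ on those elements whose normal form does not begin with a nontrivial element of $\Gamma_0$. It is unbounded, and it is isometrically embedded.

For $\epsilon\in\{0,1\}$, let $\Pi_\epsilon$ be obtained by attaching $B$, at its vertex $1$, to each vertex of $\Cay(\Gamma_\epsilon)$. Its vertex set is $\Gamma_\epsilon\times B$, and $\Pi_0=\Cay(\Gamma_0*\ZZ)$.

\begin{theorem}\label{woess}
The graph $\Pi_1$ is quantum isomorphic to the Cayley graph $\Pi_0$, and it is quantum vertex-transitive. It is not quasi-isometric to any vertex-transitive graph.
\end{theorem}

\begin{proof}
Let $(p_{gh})$ be a quantum isomorphism from $\Cay(\Gamma_1)$ to $\Cay(\Gamma_0)$. If $p_{gh}p_{g'h'}\neq 0$, then $g$ and $g'$ are equal or adjacent exactly when $h$ and $h'$ are equal or adjacent, respectively. Hence, $P_{(g,b),(h,b')}=\delta_{bb'}p_{gh}$ is a quantum isomorphism from $\Pi_1$ to $\Pi_0$.

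Given $x,x'\in\Pi_1$, choose $y,y'\in\Pi_0$ with $P_{xy}\neq 0$ and $P_{x'y'}\neq 0$, and choose an automorphism $\theta$ of $\Pi_0$ with $\theta(y)=y'$. The projections $\sum_w P_{zw}\otimes P_{z'\theta(w)}$, for $z,z'\in\Pi_1$, form a quantum automorphism whose $(x,x')$ entry is nonzero. Thus, $\Pi_1$ is quantum vertex-transitive.

Suppose that $\Pi_1$ is quasi-isometric to a vertex-transitive graph. Transporting automorphisms, we obtain $\lambda$ such that any vertex of $\Pi_1$ is taken to any other by a $\lambda$-embedding of $\Pi_1$ into itself. For each $k$, the graph $\Pi_1$ contains $\Theta_k^1$ isometrically. We move one vertex of this copy so far into $\{1\}\times B$ that its entire image lies there. This gives a $\lambda$-embedding of $\Theta_k^1$ into $\Gamma_0*\ZZ$ for every $k$, contradicting Proposition \ref{rigid}.
\end{proof}

\appendix
\section*{appendix}
\setcounter{section}{1}
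\setcounter{subsection}{0}

\subsection{Planar patterns}

Let $\Gamma$ and $\Lambda$ have quantum isomorphic Cayley graphs. By \cite[Thm.~E]{RV}, each finite connected rooted planar graph has the same number of homomorphisms to the two Cayley graphs that take the root to $1$. We extend this statement to patterns of distances.

\begin{lemma}\label{patterns}
Let $G$ be a finite connected rooted planar multigraph, possibly with loops, with a nonnegative integer $r(e)$ on each edge $e$. The number of maps from the vertices of $G$ to $\Gamma$ that take the root to $1$ and the endpoints of each edge $e$ to points at distance $r(e)$ is equal to the corresponding number for $\Lambda$.
\end{lemma}

\begin{proof}
Let $A$ be either adjacency matrix. The entries of $1+A+\cdots+A^r$ take finitely many values, and they are nonzero exactly at pairs of distance at most $r$. By interpolation, the indicator of these pairs is an entrywise polynomial in that matrix, without constant term, and one polynomial serves for both graphs.

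Hence, the indicator of distance exactly $r$ is a linear combination of nonempty entrywise products of powers of $A$. Substituting such a product replaces an edge of $G$ by parallel paths, where a path of length zero means contraction. This preserves planarity and connectedness. Repeated edges do not affect homomorphism counts, and a loop makes both counts zero.
\end{proof}

\subsection{Hyperbolicity and $\ell^2$-Betti numbers}

\begin{theorem}\label{invariants}
The group $\Gamma$ is hyperbolic if and only if $\Lambda$ is, and $b_n^{(2)}(\Gamma)=b_n^{(2)}(\Lambda)$ for all $n\geq 0$.
\end{theorem}

\begin{proof}
Lemma \ref{patterns}, applied to $K_4$, shows that the two groups have the same four-point metric subspaces. The first claim follows from Gromov's four-point condition.

Let $C_n=\CC[\Gamma^{n+1}]$ be the homogeneous bar complex, whose boundary $\partial$ is the alternating sum of the maps that delete one entry. Let $P_r$ be the coordinate projection onto the span $C^r_n$ of the tuples with $\sum_i d(g_{i-1},g_i)\leq r$. By the triangle inequality, the $C^r$ are subcomplexes. They consist of finitely generated free modules, and they exhaust $C$.

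We take coefficients in the group von Neumann algebra. By \cite[Thm.~6.13]{Luck}, we have that $b_n^{(2)}(\Gamma)=\sup_r\inf_{s\geq r}b(r,s)$, where $b(r,s)$ is the dimension of the image of $H_n(C^r)$ in $H_n(C^s)$. This is the dimension of the cycles in $C_n^r$, less the dimension of $C_n^r\cap\partial C^s_{n+1}$. In terms of von Neumann ranks,
$$b(r,s)=\rk(P_r|_{C_n})-\rk(\partial P_r|_{C_n})-\rk(\partial P_s|_{C_{n+1}})+\rk((1-P_r)\partial P_s|_{C_{n+1}}).$$
Each of these four maps $D$ is a finite matrix over $\CC\Gamma$, so its rank is determined by the traces of $(D^*D)^m$ for $m\geq 1$.

We expand each such trace according to the entries that are deleted or inserted and the distances between consecutive entries. The result is a finite signed sum whose form does not depend on the group. Each term counts cyclic sequences of tuples, the first of which begins with $1$. Each tuple has prescribed distances between consecutive entries and is obtained from the previous tuple by a prescribed deletion or insertion, or by doing nothing.

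Draw the tuples as successive paths across an annulus, and join each entry that survives to the next tuple to its successor by an edge with $r(e)=0$. Deletions and insertions preserve the order of the entries, so these edges do not cross. The resulting multigraph is planar and connected. By Lemma \ref{patterns}, each term has the same value for $\Gamma$ and for $\Lambda$, and therefore, so does each number $b(r,s)$.
\end{proof}

\end{document}
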